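\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\jpsi}{J/$\psi$}
\newcommand{\pt}{$p_{\mathrm{T}}$}
\newcommand{\lth}{\lambda_{\vartheta}}
\newcommand{\lph}{\lambda_{\varphi}}
\newcommand{\ltp}{\lambda_{\vartheta\varphi}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\begingroup
\thispagestyle{empty} \baselineskip=14pt

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\bigskip
\begin{center}
{\Large\bf \boldmath \jpsi\ polarization from frame to frame:\\[5mm]
exact limits on kinematical smearing}

\bigskip\bigskip\bigskip
\textbf{Abstract}
\end{center}

\begingroup
\leftskip=0.4cm \rightskip=0.4cm
\parindent=0.pt

The rotation connecting two polarization frames changes from event to
event, so that a measured \jpsi\ decay distribution cannot be
translated from one frame to the other by a simple rotation. We solve
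this translation problem exactly, with no hypothesis on the production
mechanism or on the natural polarization axis. Each measurement
defines a value of the invariant $\tilde\lambda$ and a point on a
hemisphere. Two measurements can describe the same events \emph{if and
only if} their $\tilde\lambda$ values agree and their points, after the
nominal rotation, are no further apart than the range of rotation
angles in the sample. It follows that $\tilde\lambda$ is the only
invariant that survives kinematical averaging, and that two frames
together can reveal a much stronger polarization than either shows
alone. We also prove that feed-down decays tilt the Collins-Soper axis
by at most $7.2^\circ$ ($\chi_{c1}$), $8.0^\circ$ ($\chi_{c2}$) and
$10.0^\circ$ ($\psi^\prime$), at \emph{any} momentum. The transfer of
polarization, previously established at high momentum, thus extends
down to fixed-target conditions.

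\endgroup
\endgroup

\newpage
\sloppy

Measurements of \jpsi\ polarization are published in different frames
and averaged over different kinematical windows, and their comparison
requires a rule for passing from one frame to another. Faccioli,
Louren\c{c}o, Seixas and W\"ohri~\cite{bib:source} argued that every
analysis should use two frames, and reconciled the E866~\cite{bib:e866},
HERA-B~\cite{bib:herab} and CDF~\cite{bib:cdf} results by converting
the latter from the helicity (H) to the Collins-Soper
(CS)~\cite{bib:cs} frame. Their description assumed a purely polar
anisotropy in the CS frame and a feed-down contribution depolarized by
the decay kinematics. The strong transverse polarization that it
predicted has not been seen at the
LHC~\cite{bib:cms,bib:lhcb,bib:alice}, but the use of several frames
has become standard.

Later work clarified much of the underlying geometry. The parameter
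$\tilde\lambda$ is the same in all the usual frames, even after
averaging over events~\cite{bib:inv,bib:clar}, and the coefficients
measured in any one frame lie in a known
domain~\cite{bib:palestini,bib:domain}. For a \emph{fixed} rotation
there are further
invariants~\cite{bib:palestini,bib:ma,bib:peng,bib:gavrilova}, and one
frame determines the other. In a real sample, however, the rotation is
not fixed. The resulting smearing has been illustrated in specific
polarization scenarios~\cite{bib:source,bib:clar}, and the same effect
is familiar in top-quark spin tomography~\cite{bib:fict}. To our
knowledge, the general question has not been answered: given the three
coefficients in one frame, which values are possible in the other?
Here we give the complete answer, and then apply it to the two
assumptions of Ref.~\cite{bib:source}. The results are kinematical; we
propose no production model and make no fit.

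We write the dilepton distribution in the usual form,
\begin{equation}
\frac{{\rm d}N}{{\rm d}\Omega} \propto 1+\lth\cos^2\vartheta
+\ltp\sin2\vartheta\cos\varphi+\lph\sin^2\vartheta\cos2\varphi \quad ,
\label{eq:ang}
\end{equation}
with the $y$ axis perpendicular to the production plane. Equivalently,
${\rm d}N/{\rm d}\Omega\propto 1-\ell\cdot\rho\,\ell$, where $\ell$ is
the lepton direction and $\rho$ is the real part of the spin density
matrix in the Cartesian basis (see, for example,
Ref.~\cite{bib:gavrilova}). This matrix is symmetric, positive
semidefinite and of unit trace. The reflection symmetry of
Eq.~\ref{eq:ang} means that $\rho_{xy}=\rho_{yz}=0$, and the other
elements are given by
\begin{align}
\mathcal{F} &\equiv \rho_{yy}=\frac{1+\lth+2\lph}{3+\lth}
=\frac{1+\tilde\lambda}{3+\tilde\lambda}\quad ,\qquad
\tilde\lambda=\frac{\lth+3\lph}{1-\lph}\quad , \\
w &\equiv \rho_{zz}-\rho_{xx}+2i\rho_{xz}
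=\frac{2\,(\lph-\lth-2i\ltp)}{3+\lth}\quad .
\end{align}
The $zx$ block has trace $t=1-\mathcal{F}$, and is positive when
$|w|\le t$. Leaving aside the trivial case $t=0$, we define
\begin{equation}
r=\frac{w}{t}=\frac{\lph-\lth-2i\ltp}{1-\lph}\quad ,\qquad
\mathbf{S}=\left(\re r,\ \im r,\ \sqrt{1-|r|^2}\right)\quad .
\label{eq:S}
\end{equation}
A measurement is thus a value of $\tilde\lambda$ together with a point
$\mathbf{S}$ on a unit hemisphere. A rotation by $\delta$ around $y$
leaves $\mathcal{F}$ unchanged and multiplies $w$ by $e^{2i\delta}$
(this fixes our sign convention), turning $\mathbf{S}$ by $2\delta$
around the pole. For a \jpsi\ of mass $m$ and rapidity $Y$, the angle
between the CS and H frames satisfies~\cite{bib:clar}
\begin{equation}
|\tan\delta|=(p_{\mathrm T}/m)\,\coth|Y| \quad .
\label{eq:delta}
\end{equation}

An event sample is a mixture of components, each with its own momentum
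and spin state. By diagonalizing their matrices we can take the
components to be of the form $nn^{\mathsf T}$, with $n$ a real unit
vector. If $R$ is the rotation from frame $A$ to frame $B$, the two
analyses of the same acceptance-corrected sample measure
\begin{equation}
\rho_A=\langle nn^{\mathsf T}\rangle\quad ,\qquad
\rho_B=\langle (Rn)(Rn)^{\mathsf T}\rangle\quad .
\end{equation}
We allow any correlation between $n$ and $R$.

Our main result is the following. Let the rotation angle be confined
to $\delta_1\le\delta\le\delta_2$, an interval of centre $\delta_0$
and width $\Delta\le\pi$. Let $\Theta$ be the angle between
$\mathbf{S}_B$ and the vector $\mathbf{S}_A$ turned by $2\delta_0$,
\begin{equation}
\cos\Theta=\re\!\left(r_A^*\,r_B\,e^{-2i\delta_0}\right)
+\sqrt{(1-|r_A|^2)(1-|r_B|^2)}\quad .
\label{eq:Theta}
\end{equation}
\emph{Two physical sets of coefficients can be produced by one such
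sample if and only if}
\begin{equation}
\tilde\lambda_A=\tilde\lambda_B\qquad\text{and}\qquad
\Theta\le\Delta\quad .
\label{eq:main}
\end{equation}

The proof uses the fidelity~\cite{bib:uhlmann} of two unit-trace
matrices, $f=\Tr(\rho^{1/2}\sigma\rho^{1/2})^{1/2}$. When both are
non-singular, the positive symmetric matrix
$T=\rho^{-1/2}(\rho^{1/2}\sigma\rho^{1/2})^{1/2}\rho^{-1/2}$ satisfies
\begin{equation}
T\rho\,T=\sigma\quad ,\qquad \Tr T\rho=\Tr T^{-1}\sigma=f\quad .
\end{equation}
Consider random vectors with $\langle aa^{\mathsf T}\rangle=\rho$ and
$\langle bb^{\mathsf T}\rangle=\sigma$. Averaging the inequality
$2\,a\cdot b\le a\cdot Ta+b\cdot T^{-1}b$ gives
\begin{equation}
\langle a\cdot b\rangle\le f\quad .
\label{eq:fid}
\end{equation}
So far the argument is standard~\cite{bib:uhlmann,bib:bhatia}, and
equality holds for $b=Ta$. For our purpose more is needed: $a$ and $b$
must be related by a \emph{rotation}, of controlled angle, in every
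component.

This can be arranged when $\rho$ and $\sigma$ are $2\times2$, or
$3\times3$ with the reflection symmetry. We work in an orthonormal
eigenbasis of $T$, with eigenvalues $\tau_i$. In the $3\times3$ case
$T$ shares the block structure, and we take $y$ as third axis. With
$q_i=\rho_{ii}$, the vectors
\begin{equation}
a=\left(\sqrt{q_1},\ \pm\sqrt{q_2},\ \pm\sqrt{q_3}\right)
\label{eq:vectors}
\end{equation}
(without the last entry in the $2\times2$ case) all satisfy
\begin{equation}
|a|^2=1\quad ,\qquad |Ta|^2=\sum_i\tau_i^2q_i=\Tr\sigma=1\quad ,\qquad
a\cdot Ta=\sum_i\tau_iq_i=f\quad .
\end{equation}
Each $a$ is, therefore, carried into $Ta$ by a rotation of angle
$\arccos f$. The only off-diagonal element of $\rho$ obeys
$|\rho_{12}|\le\sqrt{q_1q_2}$. We choose the first sign in
Eq.~\ref{eq:vectors} with probabilities
$(1\pm\rho_{12}/\sqrt{q_1q_2})/2$ and, independently, the second with
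probabilities 1/2. Then $\langle aa^{\mathsf T}\rangle=\rho$ and
$\langle (Ta)(Ta)^{\mathsf T}\rangle=\sigma$, as required. In the
$2\times2$ case the two components are mirror images and rotate in
opposite senses. Singular matrices are treated by mixing in an
isotropic, unrotated component of weight $\epsilon\to0$.
Equation~\ref{eq:fid} survives because $f$ is continuous, and the
construction survives because its finitely many weights and unit
vectors have a convergent subsequence.

We can now prove Eq.~\ref{eq:main}. Absorbing the fixed rotation
$\delta_0$ in the definition of frame $A$, we have
$|\delta|\le\Delta/2$. Since $n_y$ is unchanged,
$\mathcal{F}_A=\mathcal{F}_B$, which is the known equality of
$\tilde\lambda$~\cite{bib:inv}. Let $\sigma_A$ and $\sigma_B$ be the
$zx$ blocks divided by $t$. Their fidelity is given by the two-level
formula~\cite{bib:hubner}
\begin{equation}
f^2=\Tr\sigma_A\sigma_B+2\sqrt{\det\sigma_A\det\sigma_B}
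=\tfrac12\,(1+\cos\Theta)\quad ,
\end{equation}
so that $f=\cos(\Theta/2)$. Take for $a$ and $b$ the projections of
$n/\sqrt t$ and $Rn/\sqrt t$ on the production plane. Then
$a\cdot b=|a|^2\cos\delta\ge|a|^2\cos(\Delta/2)$ and
$\langle|a|^2\rangle=1$, and Eq.~\ref{eq:fid} gives $\Theta\le\Delta$.
Conversely, suppose that Eq.~\ref{eq:main} holds. The construction
above provides two in-plane components, rotated by $\pm\Theta/2$ and
hence inside the allowed interval. Giving them total weight $t$, and
adding a component with $n$ along $y$ of weight $\mathcal{F}$, we
reproduce all six coefficients.

For $\Delta=0$ we recover the usual transformation law. For any
$\Delta>0$, instead, \emph{every quantity that is the same in the two
frames for all samples is a function of $\tilde\lambda$}. Indeed, at
fixed $\tilde\lambda$ such a quantity is unchanged by the rotation
$\delta_0$, and then, by Eq.~\ref{eq:main}, by any displacement of
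$\mathbf{S}$ shorter than $\Delta$. Any two points of the hemisphere
are joined by finitely many such steps. In particular, the second
invariant of Ref.~\cite{bib:palestini}, which in our notation is
$\lambda^*=(1+\tilde\lambda/4)/|r|$, is not preserved in a bin of
finite size. Since $\arcsin|r|$ is the distance from the pole, its
invariance is replaced by the attainable bound
\begin{equation}
\big|\arcsin|r_A|-\arcsin|r_B|\,\big|\le\Delta\quad ,
\label{eq:radial}
\end{equation}
which does not depend on the sign conventions for $\delta$ and $\ltp$.

Equation~\ref{eq:main} is optimal when only the range of $\delta$ is
used. If the momentum spectrum is also known, the complete conditions
can be written for any number of frames, rotated by momentum-dependent
angles $\delta^{(j)}$ with respect to a reference one. The measured
values $t$ and $w_j$ are possible if and only if
\begin{equation}
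c_0\,t+\re\sum_jc_jw_j\le\Big\langle\max\Big(0,\ c_0+
\Big|\sum_jc_j\,e^{2i\delta^{(j)}}\Big|\Big)\Big\rangle
\label{eq:spectrum}
\end{equation}
for all real $c_0$ and complex $c_j$, the average being over the
spectrum. To see this, note that $t=\langle t(p)\rangle$ and
$w_j=\langle e^{2i\delta^{(j)}}w(p)\rangle$, where the values at
momentum $p$ are restricted only by $|w(p)|\le t(p)\le1$. These
functions form a convex, weakly compact set, so the possible values of
$(t,w_j)$ form a closed convex set, determined by the maxima of its
linear functions. Maximizing separately at each $p$ gives the
right-hand side of Eq.~\ref{eq:spectrum}.

There is a second use for measurements in two frames. In
Ref.~\cite{bib:source} the frame showing the larger anisotropy is taken
as the better guide to the natural polarization. The two results
together contain more information. The anisotropy present \emph{before}
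smearing is measured by $\mathcal{A}=\langle|w(p)|\rangle$: polar axes
chosen optimally in the production plane, momentum by momentum, give
$\rho_{zz}=(t\pm\mathcal{A})/2$. Taken separately, the two measurements
imply $\mathcal{A}\ge W\equiv\max(|w_A|,|w_B|)$. Taken together, for
$\Delta>0$, they imply the attainable minimum
\begin{equation}
\mathcal{A}_{\min}=
\begin{cases}
W & \text{if } \re(w_A^*w_Be^{-2i\delta_0})\ge W^2\cos\Delta\ ,\\[2mm]
\dfrac{|w_B-e^{2i\delta_1}w_A|+|w_B-e^{2i\delta_2}w_A|}{2\sin\Delta}
& \text{otherwise}\ .
\end{cases}
\label{eq:hidden}
\end{equation}

To derive it, replace the $zx$ block at each momentum by the rank-one
block with the same $w(p)$, whose trace is $|w(p)|$. This leaves $w_A$
and $w_B$ unchanged, so that $\Theta\le\Delta$ must hold with
$r=w/\mathcal{A}$. Conversely, if $\Theta\le\Delta$ holds with $r=w/s$
for some $s\le t$, the two-component construction with total weight
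$s$, completed with components having $w=0$, gives $\mathcal{A}\le s$.
Hence $\mathcal{A}_{\min}$ is the smallest $s\ge W$ for which
$\Theta\le\Delta$. The first case of Eq.~\ref{eq:hidden} is the
statement that $s=W$ works. Otherwise, by continuity, $\Theta=\Delta$
at the smallest $s$, and the two components sit at $\delta_1$ and
$\delta_2$. Their contributions $v_1$ and $v_2$ to $w_A$ satisfy
$w_A=v_1+v_2$, $w_B=e^{2i\delta_1}v_1+e^{2i\delta_2}v_2$ and
$s=|v_1|+|v_2|$. Solving the linear equations gives the second case.

The gain can be large. Suppose that, in a bin with $\Delta=12^\circ$,
frame $A$ shows an isotropic distribution while frame $B$ shows
$\lth=-0.09$, $\lph=0.03$ and $\ltp=0$. Both give $\tilde\lambda=0$,
and $W=0.082$. Yet $\mathcal{A}_{\min}=W/\sin\Delta\simeq0.40$, so there
is a momentum-dependent axis along which the same events have
$\lth<-0.38$.

The natural axes of the individual events need not lie in the
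production plane, for instance because of the parton transverse
momenta. Let $R$ then differ from a nominal rotation $\delta_0$ around
$y$ by a rotation of angle at most $\omega\le\pi/2$ around an
\emph{arbitrary} axis. Two distributions of the form of
Eq.~\ref{eq:ang} can be related in this way if and only if
\begin{equation}
\sqrt{\mathcal{F}_A\mathcal{F}_B}
+\sqrt{(1-\mathcal{F}_A)(1-\mathcal{F}_B)}\;\cos(\Theta/2)
\ge\cos\omega\quad .
\label{eq:3d}
\end{equation}
The left-hand side is the fidelity of the two $3\times3$ matrices,
summed over their blocks. The condition is necessary by
Eq.~\ref{eq:fid}, because no unit vector is moved by more than
$\omega$, and sufficient by the four-component construction of
Eq.~\ref{eq:vectors}.

Many measurements are limited to $\lth$. For these we define an angle
$0\le\xi\le\pi/2$ by
\begin{equation}
\cos^2\xi=\rho_{zz}=\frac{1-\lth}{3+\lth}\quad .
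\end{equation}
If the angle between the two polar axes lies in
$[\alpha_1,\alpha_2]\subset[0,\pi/2]$, the complete conditions are
\begin{equation}
|\xi_A-\xi_B|\le\alpha_2\qquad\text{and}\qquad
\xi_A+\xi_B\ge\alpha_1\quad ,
\label{eq:polar}
\end{equation}
the second being a form of the Landau-Pollak
inequality~\cite{bib:landau}. For one component, $\xi$ is the angle
between the line of $n$ and the polar axis, and these are triangle
inequalities. The first survives averaging because, by the
Cauchy-Schwarz inequality, $\cos(\xi_A-\xi_B)$ of the sample is at
least its average over the components. The second reads
$\rho^B_{zz}\le g(\rho^A_{zz})$, where $g(x)=1$ for
$x\le\cos^2\alpha_1$ and
$g(x)=(\sqrt{x}\cos\alpha_1+\sqrt{1-x}\,\sin\alpha_1)^2$ otherwise; it
survives because $g$ is concave. Conversely, Eq.~\ref{eq:polar}
guarantees a spherical triangle with sides $\xi_A$, $\xi_B$ and some
$\alpha\in[\alpha_1,\alpha_2]$. Its vertex $n$, mixed equally with its
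mirror image in the production plane, gives the two $\lth$ values.

We now turn to the data. For $12<p_{\mathrm T}<17$~GeV/$c$ and
$|Y|<0.6$, CDF found $\lth=-0.140\pm0.044$ in the H
frame~\cite{bib:cdf}. The central value corresponds to
$\xi=50.85^\circ$, and Eq.~\ref{eq:delta} gives $\alpha_1=82.1^\circ$
and $\alpha_2=90^\circ$. By Eq.~\ref{eq:polar}, the possible values in
the CS frame are exactly $-0.69\le\lth\le+1$. The prescription of
Ref.~\cite{bib:source}, for orthogonal frames, selects
$\lth\simeq+0.33$; even its sign depends on the assumed absence of
azimuthal anisotropy in that frame.

\begin{table}[h]
\centering
\begin{tabular}{l|cccccc}
\pt\ (GeV/$c$) & 2--3 & 3--4 & 4--5 & 5--7 & 7--10 & 10--15\\ \hline
$\Delta$ & 11.6 & 8.5 & 6.3 & 8.2 & 6.9 & 5.7\\
$\arcsin|r|$, H frame & 4.8 & 8.7 & 5.6 & 5.5 & 16.2 & 33.3\\
$\arcsin|r|$, CS frame & 4.9 & 8.6 & 1.3 & 6.6 & 10.1 & 7.3
\end{tabular}
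\caption{The quantities entering Eq.~\ref{eq:radial}, in degrees,
evaluated from the bin limits and central values of
ALICE~\cite{bib:alice} ($2.5<Y<4$).}
\label{tab:alice}
\end{table}

With all three coefficients the constraint is much tighter.
Table~\ref{tab:alice} shows $\Delta$ for the bins used by ALICE. If one
frame shows an isotropic distribution, the equality of $\tilde\lambda$
and positivity allow the whole disc $|r|\le1$ in the other frame.
Equation~\ref{eq:main} allows only $|r|\le\sin\Delta$, about 1 to 4\%
of that area. It also constrains $\ltp$, to which $\tilde\lambda$ is
blind. The ALICE central values satisfy Eq.~\ref{eq:radial} in the
first five bins. In the last one they differ by $26^\circ$, while no
polarization scenario allows more than $5.7^\circ$. This is not
evidence of a bias: the uncertainties on the components of $r$ are
0.2--0.3 in that bin, and a significance would require the correlations
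between the two frames. It does show that imposing Eq.~\ref{eq:main} in
a joint fit would add information.

The second assumption of Ref.~\cite{bib:source} is that the decay
kinematics erase the polarization of the \jpsi\ mesons from $\chi_c$
and $\psi^\prime$ decays. It was later shown~\cite{bib:chi} that the
polarization is transmitted when the daughter is analysed in axes
parallel to those of the mother. These ``cloned'' axes were identified
with the ordinary ones up to an error of order $(M-m)^2/p^2$ on $\lth$,
with $M$ the mass of the mother. The identification was accordingly
restricted to $p\gg M-m$, and in the H frame it does fail at low
momentum. In the CS frame, as we now show, no restriction is needed.

Neglecting the beam masses, the CS axis of a particle of rapidity $Y$
is the unit four-vector $Z=(\sinh Y,0,0,\cosh Y)$, written in the
collision frame. Let $u$ and $u'$ be the four-velocities of mother and
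daughter, and $\gamma=u\cdot u'$. The cloned axis is the image of $Z$
under the pure boost taking $u$ to $u'$, namely
$Z-(Z\cdot u')(u+u')/(1+\gamma)$. We define
\begin{equation}
C=\cosh(Y-Y')\quad ,\qquad
K=\frac{M_{\mathrm T}\,m_{\mathrm T}}{M\,m}\quad ,\qquad
k=\vec u_{\mathrm T}\cdot\vec u^{\,\prime}_{\mathrm T}\quad ,
\end{equation}
where $M_{\mathrm T}$ and $m_{\mathrm T}$ are the transverse masses.
Then $Z\cdot Z'=-C$, $(Z\cdot u')(Z'\cdot u)=-K(C^2-1)$ and
$\gamma=KC-k$. The angle $\alpha$ between the cloned axis and the CS
axis $Z'$ of the daughter is given by
$\cos\alpha=C-K(C^2-1)/(1+\gamma)$, that is,
\begin{equation}
1-\cos\alpha=\frac{(C-1)(K-1+k)}{1+\gamma}\quad .
\end{equation}
From $K^2=(1+u_{\mathrm T}^2)(1+u_{\mathrm T}^{\prime\,2})
\ge(1+u_{\mathrm T}u'_{\mathrm T})^2$ we have $k\le K-1$, and hence also
$K(C-1)\le\gamma-1$. Moreover, $\gamma\le(M^2+m^2)/2Mm$ for any
recoiling system. Therefore
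\begin{equation}
\sin\frac{\alpha}{2}\le
\sqrt{\frac{K-1}{K}\;\frac{\gamma-1}{\gamma+1}}
\le\frac{M-m}{M+m}\,
\sqrt{1-\frac{M\,m}{M_{\mathrm T}\,m_{\mathrm T}}}\quad .
\label{eq:tilt}
\end{equation}
In every event, $\alpha$ is below $7.2^\circ$ for the $\chi_{c1}$,
$8.0^\circ$ for the $\chi_{c2}$ and $10.0^\circ$ for the $\psi^\prime$.
The bound becomes \emph{stronger} at low \pt: it is more than halved
when both transverse momenta are below 1.5~GeV/$c$.

By Eq.~\ref{eq:polar}, the same angles bound the difference between
the $\xi$ values in the cloned and CS frames, for any momentum spectrum
and any kinematical selection. For example, in the electric dipole
approximation, a $\chi_{c1}$ with $J_z=0$ or a $\chi_{c2}$ with
$J_z=\pm2$ gives $\lth=+1$ in the cloned frame~\cite{bib:chi}. As
$\rho_{zz}$ cannot be negative, it then vanishes for each photon
direction, so that no selection can alter this value. If these states
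are produced along the CS axis, their \jpsi\ daughters must show
$\lth>0.93$ and $\lth>0.92$, respectively, in their own CS frame.
Similarly, S-wave $\psi^\prime\to\mathrm{J}/\psi\,\pi\pi$ decays
preserve the spin state~\cite{bib:gong}. A fully transverse
$\psi^\prime$ then gives $\lth>0.88$ and a fully longitudinal one
$\lth<-0.96$, at HERA-B as at the LHC.

Our conclusions are the following.
1)~Two measurements of the same events in different frames are
compatible if and only if they have the same $\tilde\lambda$ and satisfy
$\Theta\le\Delta$. No further model-independent constraint follows from
the range of rotation angles. Complete conditions also exist for a
known spectrum, for non-planar rotations and for $\lth$ alone
(Eqs.~\ref{eq:spectrum}, \ref{eq:3d} and~\ref{eq:polar}).
2)~The only invariants of a sample of finite kinematical extent are the
functions of $\tilde\lambda$.
3)~The difference between two frames sets an exact lower limit on the
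anisotropy present before smearing, which can be several times larger
than either measured anisotropy.
4)~Decay kinematics cannot erase the feed-down polarization in the CS
frame, at any momentum. Fixed-target and collider results must both be
interpreted with the $\chi_c$ and $\psi^\prime$ polarizations included.
5)~Experiments can exploit these constraints with existing data, by
reporting the range of $\delta$ in each bin and the covariance of the
six coefficients measured in the two frames.

\end{document}
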